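# Minimax Forecasting in the Dynamic Bradley-Terry Model on Arbitrary Schedules, in Polylogarithmic Time per Game

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time-varying Bradley-Terry model with no assumption on who plays whom or when, and without assuming that the model generates the outcomes. For every schedule we determine, up to logarithmic factors, the minimax excess log-loss against smoothly varying scores. We give a randomized online forecaster that attains this rate with polylogarithmic amortized work per game and without knowing the smoothness. For $N$ teams, $M$ games and bounded constant scores, its expected excess loss is $O(N\log^4M)$. Earlier guarantees gave either order $\sqrt{NM}$ at constant cost per game, as for Elo, or logarithmic growth in $M$ at a cost of order $N^2$ per game. The forecaster makes Elo-type updates along short paths in sparse graphs of randomly retained games.

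## 1 Introduction and Prior Work

### 1.1 Pairwise Comparisons with Changing Scores

In the Bradley-Terry model each of $N$ teams has a score $\beta_i$, and team $i$ beats team $j$ with probability $\sigma(\beta_i-\beta_j)$, where $\sigma(z)=1/(1+e^{-z})$. In most applications the scores drift. Bong et al. (2020) treat them as smooth functions of time and fit them by kernel smoothing. They bound the sup-norm distance to the best Bradley-Terry approximation, without assuming that the model is true.

Their bounds require every pair to meet at regularly spread times. The bounds also contain a measure of design irregularity that need not vanish. Karlé and Tyagi (2023) study a dynamic spectral estimator, and Yang and Ma (2026) and Han et al. (2026) treat general comparison graphs with constant scores.

Any guarantee on the scores needs the schedule to be connected, since otherwise the scores are not identifiable. Excess risk, the other criterion raised by Bong et al., is meaningful for every design. We ask how small it can be on a given schedule, and how much computation is needed to make it that small.

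### 1.2 Online Rating Systems

Existing online methods fall into two groups.

The first updates only the two teams that have just played. It includes Elo, Glicko and TrueSkill, which can be viewed as simplified Kalman filters (Szczecinski and Tihon, 2023). Olesker-Taylor and Zanetti (2024) and Zanetti (2026) analyze Elo under stochastic assumptions on the matchups. For arbitrary sequences, Elo is online gradient descent and has regret $O(\sqrt{NM})$ against bounded constant scores (Tang et al., 2025).

The second group uses global curvature. Online Newton steps give regret logarithmic in $M$ (Hazan et al., 2007; Matsumoto et al., 2015). Improper forecasts remove the exponential dependence on the score range (Foster et al., 2018), and Jézéquel et al. (2020) achieve this with $O(N^2+\log M)$ operations per game. For drifting parameters see Baby and Wang (2021), Zhang et al. (2025) and Li et al. (2026). These methods process full $N$-dimensional objects at every step, which is costly in leagues with hundreds of thousands of players.

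We show that, up to logarithmic factors, the accuracy of the second group is available at the cost of the first. To our knowledge, no earlier method achieves this.

## 2 Time-varying Bradley-Terry Model

### 2.1 Model Setup

There are $M\ge2$ games. Before game $m$ the forecaster sees two distinct teams $i_m,j_m$ and a time $t_m$, where $0\le t_1\le\dots\le t_M\le1$. It announces a probability $\hat p_m$ and then sees $Y_m=\mathbf 1(i_m\text{ wins})$. The loss is
$$\ell(p,y)=-y\log p-(1-y)\log(1-p).$$
For score trajectories $\beta:[0,1]\to\mathbb R^N$, put $z_m=\beta_{i_m}(t_m)-\beta_{j_m}(t_m)$ and
$$\mathrm{Reg}(\beta)=\sum_{m=1}^M\big\{\ell(\hat p_m,Y_m)-\ell(\sigma(z_m),Y_m)\big\}.$$
If $p_m$ is the true conditional winning probability, then
$$\mathbb E\,\mathrm{Reg}(\beta)=\mathbb E\sum_m\big\{\mathrm{KL}(p_m\|\hat p_m)-\mathrm{KL}(p_m\|\sigma(z_m))\big\}.$$
This is the cumulative excess risk relative to $\beta$.

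We write $G=\lceil\log_2M\rceil$, and $C,c$ denote positive universal constants. An *operation* is an arithmetic step, an evaluation of $\exp$ or $\log$, a biased coin toss, or a dictionary access.

### 2.2 Estimation

The forecaster, which we call *routed Elo*, takes a parameter $B\ge1$ and an *epoch rule*. The rule cuts each team's games into consecutive runs called epochs. It decides whether a game starts a new epoch on seeing the fixture. The games of an epoch are numbered $q=0,1,2,\dots$

The state consists of *cells*. Each holds a real value and has a fixed step size. There are two kinds.

- *Drift cells.* For an integer $b\ge1$, let $b^-$ be $b$ with its lowest binary 1 erased. Epoch $x$ has cells $(x,b)$, created when first needed, with initial value $0$ and step $1/b$. Its game $q$ uses the cells $b=q,q^-,q^{--},\dots$, stopping before $0$.
- *Links.* These are the oriented edges of graphs $H_0,\dots,H_G$, initially empty, whose nodes are epochs. Asked for a path between two nodes, a graph either returns a short one, ignoring orientation, or declines. Section 4 gives this procedure.

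Suppose game $m$ belongs to epoch $x$ of $i_m$ and to epoch $y$ of $j_m$. It is processed in four steps.

1. *Routing.* Let $r_m$ be the least $r$ such that $H_r$ declines $(x,y)$, with $r_m=G+1$ if none does. If $r_m=0$, set $u_m=0$, announce $1/2$ and go to step 4. Otherwise take the path from $x$ to $y$ returned by $H_{r_m-1}$. The *active* cells are its links, signed by direction of traversal, the drift cells used by $x$ with sign $+$, and those used by $y$ with sign $-$. Let $v_m$ be the signed sum of their values and $s_m$ the sum of their steps.

2. *Forecast.* Put
$$\zeta(u)=v_m-u-s_m\big(\sigma(u)-\tfrac12\big).$$
Let $u_m$ minimize $|\zeta|$ on $[-B,B]$, and announce $\hat p_m=\sigma(u_m)$.

3. *Update.* Let $g_m=\hat p_m-Y_m$. Unless $g_m\zeta(u_m)<0$, subtract $\text{sign}\times\text{step}\times g_m$ from each active cell.

4. *Growth.* Let $w_m=\hat p_m(1-\hat p_m)$. If $r_m\le G$, then with probability $w_m2^{-r_m}$ add to $H_{r_m}$ a link from $x$ to $y$, with value $u_m$ and step $4B\,2^{-r_m}$.

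A link in $H_r$ records one forecast but is trusted as if about $2^r$ games supported it. Since it was retained with probability proportional to $2^{-r}$, the expected cost of this overconfidence is paid by the curvature of the loss at that one game. Since $H_r$ stays sparse, few games are declined at scale $r$.

Several ingredients have precedents. Shrinking the forecast as in step 2 follows Jézéquel et al. (2020). Restarting with halved steps appears in Hazan and Kale (2014), and the drift cells are a form of online chaining (Gaillard and Gerchinovitz, 2015). Cesa-Bianchi et al. (2012) predict edge signs along short paths. Sampling is combined with spanners in spectral sparsification (Kapralov and Panigrahy, 2012; Goranci et al., 2026). The new idea is to use sampled forecasts as starting values on a spanner and to pay for them by curvature, so that no linear system is ever solved.

## 3 Our Contributions

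1. We prove an oracle inequality for routed Elo that holds for arbitrary, possibly adaptive, matchups and outcomes, at polylogarithmic cost per game. See Theorem 5.1.
2. We determine the minimax excess risk of every schedule up to logarithmic factors, and attain it without knowing the smoothness or the score range. See Theorems 5.2 and 5.3.
3. We show that Elo is polynomially worse, for every nonincreasing sequence of $K$-factors. See Proposition 6.1.

## 4 Existence of Short Routes

We need a graph that supports two actions. A *query* $(x,y)$ returns a simple path from $x$ to $y$ or declines, and changes nothing. An edge between $x$ and $y$ may be *inserted* only when the query $(x,y)$ is currently declined.

**Theorem 4.1.** *There is a deterministic procedure such that, for every sequence of these actions involving at most $n\ge2$ nodes:*

1. *at most $2n(1+\log_2\log_22n)$ edges are inserted;*
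2. *every returned path has at most $2(\log_22n)^{\log_25}$ edges;*
3. *deciding whether to decline takes $O(1+\log\log 2n)$ operations, and returning a path or inserting an edge takes $O((\log 2n)^{\log_25})$ amortized operations.*

*The procedure need not know $n$.*

Determinism matters because the inserted edges depend on earlier answers. The construction is a much simplified version of the doubly exponential hierarchies of Andoni et al. (2020) and Forster et al. (2023). We prove it directly.

## 5 Statistical Properties of the Forecaster

### 5.1 Preliminaries

**Assumption 5.1.** Fixtures and outcomes may depend in any way on the past, including earlier forecasts and coin tosses. Each coin in step 4 uses fresh randomness.

**Assumption 5.2.** The comparator $\beta$ is nonrandom, and $|z_m|\le B$ for every game played.

Only differences between teams that actually meet are bounded. Nothing is assumed about the true winning probabilities.

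Let $\mathcal N\le2M$ be the total number of epochs. For an epoch $x$ with $n_x$ games, let $\beta_{x,q}$ be the team's score at game $q$ of the epoch. Define
$$V_x^2=\max_{q_0<\dots<q_k}\sum_{l=1}^k(\beta_{x,q_l}-\beta_{x,q_{l-1}})^2,\qquad \mathcal V(\beta)=\sum_xn_xV_x^2 .$$

For $\alpha\in[1/2,1]$ and $L\ge0$, let $\mathcal H(\alpha,L)$ be the class of trajectories with $|\beta_i(t)-\beta_i(t')|\le L|t-t'|^\alpha$ for all $i,t,t'$. Call a run of $n$ consecutive games of one team, spanning a time $\tau$, *admissible* if
$$nL^2\tau^{2\alpha}\le1 .$$
The $(\alpha,L)$-*rule* extends each epoch for as long as it stays admissible. Let $\mathcal N(\alpha,L)$ be the number of epochs it produces. This number depends only on the schedule.

### 5.2 Oracle Properties

**Theorem 5.1.** *Let $1\le B\le2M$. Under Assumptions 5.1 and 5.2, routed Elo with any epoch rule satisfies*
$$\mathbb E\,\mathrm{Reg}(\beta)\le CB\log^4\!M\cdot\mathbb E\,\mathcal N+G\cdot\mathbb E\,\mathcal V(\beta).$$
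*Apart from evaluating the rule, it uses $O(\log^3M)$ amortized operations per game.*

With one epoch per team and constant scores, the bound is $CBN\log^4M$. The rule may also encode known change dates, or a different known smoothness for each team.

**Theorem 5.2.** *There is a forecaster, given only $M$ and using $O(\log^6M)$ amortized operations per game, with the following property. For all $\alpha\in[1/2,1]$, $L\in[0,M]$, $B\in[1,M]$ and $\beta\in\mathcal H(\alpha,L)$, under Assumptions 5.1 and 5.2,*
$$\mathbb E\,\mathrm{Reg}(\beta)\le CB\log^4\!M\cdot\mathbb E\,\mathcal N(\alpha,L).$$
*Moreover, if team $i$ plays $M_i$ games, then*
$$\mathcal N(\alpha,L)\le N+\sum_{i=1}^N(2L^2M_i)^{1/(2\alpha+1)} .\tag{1}$$

**Remark 5.1.** If the fixtures and outcomes form a fixed sequence, the best trajectory in hindsight is nonrandom. Both theorems then bound the expected regret against that trajectory.

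### 5.3 Minimax Optimality

**Theorem 5.3.** *Fix any schedule $(i_m,j_m,t_m)_{m\le M}$, any $\alpha\in[1/2,1]$ and any $L>0$. For every forecaster, regardless of running time, there is $\beta\in\mathcal H(\alpha,L)$ with $\sup_{i,t}|\beta_i(t)|\le1/4$ such that, when the outcomes are independent $\mathrm{Bernoulli}(\sigma(z_m))$ variables,*
$$\mathbb E\,\mathrm{Reg}(\beta)\ge c\,\mathcal N(\alpha,L)/\log M .$$

For bounded $B$ and $L\le M$, the minimax excess risk of every schedule is therefore $\mathcal N(\alpha,L)$, up to logarithmic factors. It depends on when each team plays and not on whom it plays. Misspecification and the restriction to polylogarithmic time cost only logarithmic factors.

**Remark 5.2.** Suppose every pair meets $T$ times, at arbitrary moments, and $\alpha=1$. By (1), the excess risk per game is at most
$$CB\log^4\!M\,\big\{(NT)^{-1}+L^{2/3}(NT)^{-2/3}\big\}.$$
Up to logarithms, the second term is the square of the estimation rate in Bong et al. (2020). No design irregularity term appears, and the score range enters linearly. The loss is different, so this does not imply their sup-norm bound.

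## 6 Comparison with Elo

Consider Elo with all ratings starting at $0$ and forecast $\sigma(\text{rating difference})$. In its $q$-th game, a team's rating increases by $K_q$ times its result minus its forecast winning probability.

**Proposition 6.1.** *Let $K_1\ge K_2\ge\dots>0$, let $T\ge2$, and let $4$ divide $N$. There is a fixed sequence of at most $M=3NT/4$ games, and a constant comparator with $B=1$, on which Elo has regret at least $0.04\,N\sqrt T\ge c\sqrt{NM}$.*

On the same sequence routed Elo has expected regret $O(N\log^4M)$.

## 7 Conclusion

The excess risk of the dynamic Bradley-Terry model is governed, on every schedule, by a simple count of epochs. An online forecaster attains it up to logarithmic factors at nearly the cost of Elo.

The results have limits. The bounds hold in expectation, against a comparator that does not depend on the forecaster's coins. The output is a forecast for each fixture and not a single table of scores. We have not optimized the logarithmic factors or run experiments. Smoothness above $1$, and adaptation to unknown change points that differ between teams, remain open.

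## 8 Appendices

### 8.1 Proofs of Theorems

#### 8.1.1 Proof of Theorem 4.1

**Construction.** We maintain node sets $U_0\supseteq U_1\supseteq\cdots$, where $U_0$ contains all nodes seen so far. Put $F_k=2^{2^k}$. At level $k$ we store three kinds of data.

- An *arc* joins two nodes of $U_k$, is *owned* by one of them, and stores a walk between them in the graph.
- A node of $U_k$ may have a *parent* in $U_{k+1}$, with a stored walk to it.
- A node of $U_k$ may be *marked* by a node of $U_{k+1}$ to which it is joined by a level-$k$ arc.

Once assigned, none of these data change.

To answer a query $(x,y)$, start from $(x_0,y_0)=(x,y)$ and proceed at level $k$ as follows.

- If $x_k=y_k$, or a level-$k$ arc joins them, concatenate the stored walks from $x$ up to $x_k$, across to $y_k$, and down to $y$. Erase loops and return the resulting path.
- Otherwise, if both have level-$k$ parents, call these $x_{k+1},y_{k+1}$ and continue.
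- Otherwise decline.

To insert an edge between $x$ and $y$ after a decline at level $k$, create a level-$k$ arc between $x_k$ and $y_k$. Its walk descends from $x_k$ to $x$, crosses the new edge, and climbs from $y$ to $y_k$. Its owner $a$ is an endpoint that has no level-$k$ parent.

If $a$ now owns $F_k$ level-$k$ arcs, it receives a parent. The other endpoints of these arcs are distinct, because no arc is created twice. There are two cases.

- If one of these endpoints is marked at level $k$, its marker becomes the parent of $a$, through a walk made of two arcs.
- If none is marked, then $a$ joins $U_{k+1}$, becomes its own parent, and marks all $F_k$ endpoints.

**Size.** Each node of $U_{k+1}$ marks $F_k$ previously unmarked nodes of $U_k$. Hence
$$|U_k|\le\frac n{F_0\cdots F_{k-1}}=\frac{2n}{F_k}.$$
So $U_k$ is empty for $k>\log_2\log_22n$. A node owns at most $F_k$ level-$k$ arcs, so each level has at most $2n$ arcs. Every insertion creates one arc, which proves the first claim.

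**Length.** We show by induction that a climb to level $k$ has length at most $(5^k-1)/2$. This is trivial for $k=0$. Given the bound at level $k$, a level-$k$ arc has length at most $5^k$. A climb to level $k+1$ then has length at most
$$(5^k-1)/2+2\cdot5^k=(5^{k+1}-1)/2 .$$
A returned path consists of two climbs and at most one arc, so it has fewer than $2\cdot5^k$ edges. This proves the second claim.

**Time.** Deciding a query takes $O(1)$ operations per level. Walks are assembled and loop-erased in time linear in their length. The inspection of $F_k$ endpoints occurs once per node and level, and is charged to the $F_k$ arcs that the node owns. ∎

#### 8.1.2 Proof of Theorem 5.1

We may assume $\mathbb E\mathcal V<\infty$. Put $g_m=\hat p_m-Y_m$ for all games, including those with $r_m=0$. Let
$$\Lambda=2(\log_24M)^{\log_25},\qquad J=1+\log_2\log_24M .$$
By Theorem 4.1, every path has at most $\Lambda$ links, and the final number $E_r$ of links in $H_r$ satisfies $E_r\le2J\mathcal N$.

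**Curvature.** The function $z\mapsto\ell(\sigma(z),Y_m)$ has derivative $\sigma(z)-Y_m$ and second derivative $\sigma'(z)$. Since $|\sigma''|\le\sigma'$, we have $\sigma'(u+h)\ge\sigma'(u)e^{-|h|}$, as in Bach (2010). Integrating twice, with $d=|u_m-z_m|$, gives
$$\ell(\sigma(z_m),Y_m)\ge\ell(\hat p_m,Y_m)+g_m(z_m-u_m)+w_m(e^{-d}+d-1).$$
We have $e^{-d}+d-1\ge d^2/(2+d)$, because $(2+d)e^{-d}+d-2$ vanishes at $0$ and is nondecreasing. Also $2+d\le2+2B\le4B$. Therefore
$$\mathrm{Reg}(\beta)\le\sum_mg_m(u_m-z_m)-\frac1{4B}\sum_mw_m(u_m-z_m)^2 .\tag{2}$$

**Targets.** Give each cell $f$ a target $\varphi_f$. A link from $x$ to $y$ has target $\beta_{x,0}-\beta_{y,0}$. The drift cell $(x,b)$ has target $\beta_{x,b}-\beta_{x,b^-}$.

For game $m$ between epochs $x$ and $y$, put $z_m^0=\beta_{x,0}-\beta_{y,0}$. The signed link targets along a path from $x$ to $y$ telescope to $z_m^0$. The drift targets used by game $q$ of epoch $x$ telescope to $\beta_{x,q}-\beta_{x,0}$. So when $r_m\ge1$, the signed sum of the active targets is exactly $z_m$. Also, since $(\beta_{x,q}-\beta_{x,0})^2\le V_x^2$,
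$$\sum_m(z_m-z_m^0)^2\le2\mathcal V .\tag{3}$$

**One game.** Write $a_f$ and $\eta_f$ for the value and step of cell $f$. Let $P_m$ be the decrease in
$$\sum_{f\text{ active}}\frac{(a_f-\varphi_f)^2}{2\eta_f}$$
caused by step 3 of game $m$. We claim that, when $r_m\ge1$,
$$g_m(u_m-z_m)\le P_m+\tfrac12w_ms_m .\tag{4}$$

The function $\zeta$ is strictly decreasing. Thus $\zeta(u_m)>0$ forces $u_m=B$, and $\zeta(u_m)<0$ forces $u_m=-B$. If the update is skipped, then either $u_m=B$ and $g_m<0$, or $u_m=-B$ and $g_m>0$. In both cases the left side of (4) is nonpositive and $P_m=0$.

Otherwise $g_m\zeta(u_m)\ge0$, and so
$$g_m(u_m-z_m)\le g_m(v_m-z_m)-s_mg_m\big(\hat p_m-\tfrac12\big).$$
The active cells are distinct, because the path is simple. Expanding the squares in $P_m$ therefore gives
$$g_m(v_m-z_m)=P_m+\tfrac12s_mg_m^2 .$$
For both values of $Y_m$,
$$\tfrac12g_m^2-g_m\big(\hat p_m-\tfrac12\big)=\tfrac12\hat p_m(1-\hat p_m).$$
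This proves (4).

When $r_m=0$, we have $g_m(u_m-z_m)\le B/2$. Let $a_f^0$ be the initial value of cell $f$. Summing over games and telescoping each cell separately yields
$$\sum_mg_m(u_m-z_m)\le\frac B2\#\{m:r_m=0\}+\frac12\sum_{m:r_m\ge1}w_ms_m+\sum_f\frac{(a_f^0-\varphi_f)^2}{2\eta_f}.\tag{5}$$

**Initial errors of the links.** A link created at game $m$ contributes $2^{r_m}(u_m-z_m^0)^2/(8B)$ to the last sum in (5). Since $\beta$ is nonrandom, this quantity is determined before the coin is tossed. The coin succeeds with probability $w_m2^{-r_m}$. Using (3) and $w_m\le1/4$, the links contribute in expectation at most
$$\frac1{8B}\mathbb E\sum_mw_m(u_m-z_m^0)^2\le\frac1{4B}\mathbb E\sum_mw_m(u_m-z_m)^2+\frac18\mathbb E\mathcal V .\tag{6}$$
The first term on the right cancels the negative term in (2).

**Initial errors of the drift cells.** Fix an epoch $x$. The difference $b-b^-$ takes at most $G$ values. For each value, the intervals $[b^-,b]$ have disjoint interiors, so the squared targets sum to at most $V_x^2$. Since $1/\eta_f=b\le n_x$, the drift cells of all epochs contribute at most $G\mathcal V/2$.

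**Step sizes.** For $0\le r\le G$, the sampling rule gives
$$\mathbb E\sum_{m:r_m=r}w_m2^{-r}=\mathbb E\,E_r\le2J\,\mathbb E\mathcal N .\tag{7}$$
Games with $r_m=0$ have $w_m=1/4$. By (7), the first term of (5) has expectation at most $4BJ\,\mathbb E\mathcal N$.

The links contribute at most $8B\Lambda2^{-r_m}$ to $s_m$. Apply (7) for $1\le r_m\le G$, and use $2^G\ge M$ for $r_m=G+1$. The links' share of the second term of (5) then has expectation at most
$$8B\Lambda GJ\,\mathbb E\mathcal N+B\Lambda/2 .$$

Game $q\ge1$ of an epoch uses at most $G$ drift cells, each with $b>q/2$. Their steps sum to at most $2G/q$. Over the whole epoch this totals at most $2G(1+\log M)\le4G^2$. So the drift cells' share of the second term of (5) is at most $G^2\mathcal N/2$.

Combining these bounds with (2), (5) and (6) gives
$$\mathbb E\,\mathrm{Reg}(\beta)\le CB\Lambda GJ\,\mathbb E\mathcal N+G\,\mathbb E\mathcal V .$$
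Since $\log_25<2.33$, we have $\Lambda GJ\le C\log^4M$.

**Time.** Each game requires at most $G+1$ query decisions, one path, at most one insertion, and $O(\Lambda+G)$ cell updates. By Theorem 4.1 this is $O(\log^3M)$ amortized operations.

In step 2, first check the signs of $\zeta(\pm B)$. If the root lies in $[-B,B]$, bisection finds $u_m$ with $|\zeta(u_m)|\le1/M$ in $O(\log M)$ steps, and we then always perform the update. This adds at most $1/M$ to (4), and at most $1$ to the regret. ∎

#### 8.1.3 Proof of Theorem 5.2

**The forecaster.** Run an independent copy of routed Elo, with the $(\alpha',L')$-rule and parameter $B'$, for each
$$\alpha'\in\Big\{\tfrac12+\tfrac k{2G}:0\le k\le G\Big\},\quad L'\in\{2^k:|k|\le G\},\quad B'\in\{2^k:0\le k\le G\}.$$
There are $O(G^3)$ copies. Announce the average of their forecasts, weighting each copy by the probability it assigned to the past outcomes.

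The probability that this mixture assigns to the whole outcome sequence is the plain average of the copies' probabilities. Its loss therefore exceeds that of any copy by at most the logarithm of the number of copies.

**A good copy.** We may assume $L\ge2^{-G}$, since raising a smaller $L$ to this value leaves one epoch for each team that plays. Choose grid values with
$$\alpha\le\alpha'\le\alpha+\tfrac1{2G},\qquad L/2<L'\le L,\qquad B\le B'<2B .$$
Every $(\alpha,L)$-admissible run is $(\alpha',L')$-admissible. Subruns of admissible runs are admissible, so the greedy rule produces an admissible partition with the fewest runs. Hence $\mathcal N(\alpha',L')\le\mathcal N(\alpha,L)$.

Consider an epoch $x$ of this copy, spanning a time $\tau$. Since $2\alpha\ge1$, we have $V_x^2\le L^2\tau^{2\alpha}$. If $\tau<M^{-3}$, then $n_xV_x^2\le1$. Otherwise $\tau^{2\alpha-2\alpha'}\le M^{3/G}\le8$, so
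$$n_xV_x^2\le32\,n_xL'^2\tau^{2\alpha'}\le32 .$$
Thus $\mathcal V\le32\,\mathcal N(\alpha',L')$, and Theorem 5.1 gives the regret bound.

**Proof of (1).** Suppose team $i$ has $k_i\ge1$ epochs. For $k<k_i$, let $n_k$ be the size of epoch $k$, and let $\tau_k$ be the time from its start to the start of the next epoch. Maximality gives $2n_kL^2\tau_k^{2\alpha}>1$. Since $\sum_kn_k\le M_i$ and $\sum_k\tau_k\le1$, Hölder's inequality yields
$$k_i-1\le\sum_{k<k_i}(2n_kL^2\tau_k^{2\alpha})^{1/(2\alpha+1)}\le(2L^2M_i)^{1/(2\alpha+1)} .$$
Summing over the teams proves (1). ∎

#### 8.1.4 Proof of Theorem 5.3

**Selecting epochs.** Fix a team that plays. Choose a power of two $h$ such that at least a fraction $1/(G+1)$ of its epochs have size in $[h,2h)$. Put $\tau=(2hL^2)^{-1/(2\alpha)}$.

By admissibility, each of these epochs spans a time at most $2^{1/(2\alpha)}\tau\le2\tau$. By maximality, their starting times are more than $\tau$ apart. Retain every fourth one, beginning with the first. Over all teams, at least $\mathcal N(\alpha,L)/(4(G+1))$ epochs are retained.

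**Trajectories.** To a retained epoch starting at time $t$, attach the trapezoidal bump that equals $\delta=1/(4\sqrt h)$ on $[t,t+2\tau]$ and vanishes outside $[t-\tau,t+3\tau]$. The bumps of one team have disjoint supports. Any sum $\psi$ of them with signs $\pm1$ satisfies
$$|\psi(t')-\psi(t'')|\le2\delta\min\{1,|t'-t''|/\tau\}\le L|t'-t''|^\alpha,$$
because $2\delta\le(2h)^{-1/2}=L\tau^\alpha$.

Declare each team *moving* independently with probability $1/2$. Call a retained epoch *good* if its team is moving and at least a quarter of its games are against teams that are not moving. That fraction lies in $[0,1]$, has mean $1/2$, and is independent of the team's own status. So each retained epoch is good with probability at least $\frac12\cdot\frac13$. Fix a set of moving teams for which at least a sixth of the retained epochs are good.

Give the other teams score $0$. Give each moving team the sum of its bumps, with independent uniform signs $\xi=(\xi_x)$. The resulting $\beta$ lies in $\mathcal H(\alpha,L)$ and is bounded by $1/4$.

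**Information.** Conditionally on its coins, a forecaster defines a distribution $Q$ on outcome sequences $Y$, and its total loss is $-\log Q(Y)$. Averaging over $\xi$ and writing $I$ for mutual information,
$$\mathbb E\,\mathrm{Reg}(\beta)=\mathbb E\log\frac{P(Y\mid\xi)}{Q(Y)}\ge I(\xi;Y)\ge\sum_{x\text{ good}}I(\xi_x;Y).$$
The last step uses the independence of the signs.

In a good epoch $x$, there are at least $h/4$ games which, given $\xi_x$, the team wins independently with probability $\sigma(\xi_x\delta)$. The Hellinger affinity between the two laws of one such game is $1/\cosh(\delta/2)\le e^{-\delta^2/9}$. The two joint laws are therefore at total variation distance at least $\kappa=1-e^{-1/576}$.

Pinsker's inequality gives $I(\xi_x;Y)\ge\kappa^2/2$. Summing over the good epochs bounds the average regret from below by $c\,\mathcal N(\alpha,L)/\log M$. Some choice of signs attains at least this average. ∎

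#### 8.1.5 Proof of Proposition 6.1

It suffices to force regret $0.16\sqrt T$ with four teams and at most $3T$ games, and then repeat on $N/4$ disjoint quadruples. The comparator gives teams 1 and 2 score $1$, and teams 3 and 4 score $0$.

First, teams 1 and 2 play $T$ games. The lower-rated team always wins, and team 1 wins when the ratings are equal. Let $d_q$ be the rating difference before game $q$. Elo loses
$$\log(1+e^{|d_q|})\ge\log2+|d_q|/2,$$
while the comparator loses $\log2$. The difference moves by $2K_q\sigma(|d_q|)\ge K_T$, so $|d_q|+|d_{q+1}|\ge K_T$. The regret on these games is at least $(T-1)K_T/4$. Teams 3 and 4 then play an identical series, which brings the total to at least $TK_T/4$.

Teams 1 and 3 now have equal ratings. Let team 1 beat team 3 in $\min\{T,\lceil1/(2K_T)\rceil\}$ consecutive games. Each game raises their rating difference by at most $K_T$, so the difference is at most $1/2$ before each of them. Each game therefore adds regret at least
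$$\log(1+e^{-1/2})-\log(1+e^{-1})>0.16 .$$
The total regret is at least
$$\frac{TK_T}4+0.16\min\Big\{T,\frac1{2K_T}\Big\}\ge0.16\sqrt T .\qquad∎$$
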